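\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[White-noise limits with arbitrary cutoffs]{White-Noise Limits for
Wave Beams in Turbulent Media with Arbitrary Cutoffs and Fresnel Number}
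\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Wigner-Moyal equation in a non-Gaussian refractive index
field with a power-law spectrum. Fannjiang derived its white-noise and
geometrical optics limits when the spectral cutoffs are removed slowly
enough. We eliminate these rate conditions, uniformly in the Fresnel number,
for fields whose dyadic components decorrelate on their own length scales.
The inner scale may be zero from the outset. The convergence holds in the
norm topology of $L^2$ if the Fresnel number or the inner scale stays
positive. We also find the limits when the momentum diffusivity diverges
like a power. In particular, geometrical optics in Kolmogorov turbulence
with no inner scale leads to a deterministic kinetic equation with the
operator $(-\Delta_p)^{5/6}$.
\end{abstract}

\maketitle

\section{Introduction}

A beam of width $L_x$ and wavenumber $k_0$ which travels a distance $L_z$
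through turbulence meets eddies of all sizes between an inner scale $\ell_0$
and an outer scale $L_0$. When backscattering is neglected, its envelope
solves
\begin{equation}\label{para}
i\partial_z\Psi+\frac\gamma2\Delta_x\Psi
+\frac{\mu}{\gamma\ep}V\Big(\frac z{\ep^2},x\Big)\Psi=0,\qquad x\in\R^d .
\end{equation}
Here $\mu$ measures the strength of the turbulence, and we use the parameters
\[
\ep^2=\frac{L_x}{L_z},\qquad \gamma=\frac{L_z}{k_0L_x^2},\qquad
\eta=\frac{L_x}{L_0},\qquad \rho=\frac{L_x}{\ell_0},
\]
with $\ep,\gamma,\eta\in(0,1]$ and $\rho\in[1,\infty]$. The field $V$ is
real, centered and homogeneous. Its covariance is
$\int e^{i(k_zt+k\cdot x)}\Phi(k_z,k)\,dk_z\,dk$, where $\Phi$ is continuous
in $k_z$ and
\begin{equation}\label{spec}
\Phi(k_z,k)\le K(\eta^2+k_z^2+|k|^2)^{-H-(d+1)/2}(1+|k|^2/\rho^2)^{-2},
\qquad H\in(0,1).
\end{equation}
Kolmogorov turbulence has $d=2$ and $H=1/3$. The white-noise limit is
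$\ep\to0$. Geometrical optics is the limit of vanishing Fresnel number
$\gamma$.

White-noise limits for the wave function were obtained in \cite{BCF},
\cite{FS}, \cite{GS}. Later work treats long-range correlations at a fixed
inner scale and Fresnel number \cite{BGS}, and gives error bounds for regular
Gaussian media \cite{BN1}, \cite{BN2}. The work closest to ours is
Fannjiang's \cite{F} (see also \cite{F2}), where $\ep,\gamma,\eta,\rho$ vary
together. It proves convergence of the Wigner distribution in the weak
topology of $L^2$ under the rate conditions listed below. We know of no later
work which removes them.

\begin{center}\small
\begin{tabular}{l|l|l}
regime & rate condition in \cite{F} & in this paper\\ \hline
$\gamma,\eta$ fixed, $\rho\to\infty$ & $\ep\rho^{2-H}\to0$ & none\\
$H<1/2$, $\gamma$ fixed, $\eta\to0$ &
 $\ep\eta^{-1}(\eta^{-1}+\rho^{2-H})\to0$ & none\\
$H>1/2$, $\eta$ fixed, $\gamma\to0$, $\rho\to\infty$ &
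 $\ep\rho^{2-H}\to0$ & none\\
$H<1/2$, $\rho$ fixed, $\gamma,\eta\to0$ & $\ep\eta^{-2}\to0$ & none\\
$H<1/2$, $\gamma\to0$, $\rho\to\infty$, any $\eta$ & not covered & none\\
$H>1/2$, $\eta\to0$, any $\gamma,\rho$ & not covered & $\ep^2/\eta\to0$
\end{tabular}
\end{center}

\noindent
In the last two regimes $\mu$ must be rescaled. The one remaining condition
says that $L_0\ll L_z$. Our mixing hypothesis differs from that of \cite{F};
the two are compared in Remark~\ref{compare}.

The conditions on $\rho$ in \cite{F} come from differentiating a corrector
built from the whole field. We instead decouple each dyadic component of the
field from the wave over its own correlation length. The resulting error
involves the propagator over a shorter distance, and this gives a closed
inequality.

\subsection{The Wigner-Moyal equation and its propagator}
We identify a phase-space function $\phi(x,p)$ with
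$(2\pi)^{-d/2}\int e^{ip\cdot y}\phi(x,p)\,dp$, a function of $\zeta=(x,y)$.
Its further unitary Fourier transform in $x$ is $\hat\phi(\xi,y)$. A
phase-space function is called real if it is real in the variables $(x,p)$.
We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the inner
product (linear in the second argument) of $L^2(\R^{2d})$, and
$\la y\ra=(1+|y|^2)^{1/2}$. Set
\[
x_\pm=x\pm\frac{\gamma y}2,\qquad
\delta_\gamma f(\zeta)=\frac{f(x_+)-f(x_-)}\gamma,\qquad
s_\gamma(t)=\frac2\gamma\sin\frac{\gamma t}2,\qquad s_0(t)=t .
\]
The Wigner distribution of $\Psi$ is a multiple of
$\Psi(x_+)\overline{\Psi(x_-)}$. It solves the Wigner-Moyal equation
\begin{equation}\label{wm}
\partial_zW^\ep+TW^\ep=iv(z,\zeta)W^\ep,\qquad
T=p\cdot\nabla_x=-i\nabla_x\cdot\nabla_y,\qquad
v(z)=\frac\mu\ep\,\delta_\gamma V\Big(\frac z{\ep^2},\cdot\Big).
\end{equation}
As in \cite{F}, the initial condition is a fixed real $W_0\in L^2(\R^{2d})$,
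which is the setting of mixed states.

View $\phi$ as the Hilbert-Schmidt operator on $L^2(\R^d)$ whose kernel is
$\phi$ written in the variables $(x_+,x_-)$. A \emph{conjugation} is a map
$\phi\mapsto\cU^*\phi\,\cU$ with $\cU$ unitary. An example is the free flow
$S_t=e^{tT}$, for which
\[
S_t\phi(x,p)=\phi(x+tp,p),\qquad
\widehat{S_t\phi}(\xi,y)=\hat\phi(\xi,y+t\xi).
\]
Appendix~\ref{appA} shows that, under our assumptions, (\ref{wm}) has exactly
one weak solution bounded in $L^2$. It satisfies
$\la W^\ep_t,\phi\ra=\la W^\ep_s,U_{s,t}\phi\ra$, where the
$U_{s,t}=U_{s,u}U_{u,t}$ are conjugations. Moreover
\begin{equation}\label{duh}
D_{s,t}\phi:=U_{s,t}\phi-S_{t-s}\phi
=-i\int_s^tU_{s,r}\,v(r)S_{t-r}\phi\,dr
\end{equation}
whenever the integral converges absolutely in $L^2$.

\subsection{Geometrical optics and the dominant wavenumber}
As $\gamma\to0$, $\delta_\gamma V$ formally becomes $y\cdot\nabla V$ and
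(\ref{wm}) becomes the Liouville equation. A dyadic band of wavenumbers of
size $|k|$, between $\eta$ and $\min(\rho,1/\gamma)$, contributes about
$\mu^2|k|^{1-2H}$ to the momentum diffusivity. This suggests defining the
dominant wavenumber $\lambda$ and an exponent $\kappa$ by
\[
(\lambda,\kappa)=
\begin{cases}
(\min(\rho,1/\gamma),\ 1/2-H),& H<1/2,\\
(1,\ 1/2),& H=1/2,\\
(\eta,\ H-1/2),& H>1/2 .
\end{cases}
\]
In all cases $\gamma\lambda\le1$. The natural size of $\mu$ is
$\lambda^{H-1/2}$.

\section{Formulation and main results}

\subsection{The white-noise models}
A model is specified by $\lambda_0\in[0,\infty]$, $\gamma_0\in[0,1]$ and an
even function $\Phi_*\ge0$ with
$\int\Phi_*(k)\min(|k|,1/\gamma_0)^2dk<\infty$. Put
\begin{align*}
\psi(y)&=\int\Phi_*(k)\,s_{\gamma_0}(k\cdot y)^2\,dk,\\
\Gamma(\zeta,\zeta')&=\int\Phi_*(k)\cos\big(\lambda_0k\cdot(x-x')\big)\,
s_{\gamma_0}(k\cdot y)\,s_{\gamma_0}(k\cdot y')\,dk,
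\end{align*}
with $\Gamma=0$ if $\lambda_0=\infty$. For $0<\lambda_0<\infty$ these give,
up to normalization, the models of \cite{F}: the Wigner-Moyal model if
$\gamma_0>0$ and the Liouville model if $\gamma_0=0$.

\subsection{Martingale formulation}
Let $L^2_w$ be the real ball $\{\|W\|\le\|W_0\|\}$ with the weak topology. It
is compact and metrizable. Let $\cS$ be the space of real $\theta$ with
$\hat\theta\in C_c^\infty(\R^{2d})$. For $\theta\in\cS$ and a real polynomial
$F$ of degree at most two, set
\[
\cA F(W)=F'(\la W,\theta\ra)\,\la W,T\theta-\tfrac12\psi\theta\ra
-\tfrac12F''\,\la W\otimes W,\Gamma\,\theta\otimes\theta\ra .
\]
Here $\psi$ and $\Gamma$ act by multiplication. The function $\cA F$ is
continuous on $L^2_w$. A \emph{solution of the white-noise model} is a
process in $C([0,\infty);L^2_w)$, starting at $W_0$, for which
\[
F(\la W_z,\theta\ra)-\int_0^z\cA F(W_s)\,ds
\]
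is a martingale for all such $F$ and $\theta$.

The Liouville model without ultraviolet cutoff has a force which is only
H\"older continuous, so uniqueness needs an argument.

\begin{proposition}[Appendix~\ref{appB}]\label{uniq}
Every white-noise model has at most one solution in law. Suppose that
\begin{equation}\label{cons}
\lambda_0<\infty,\quad\text{and}\quad
\gamma_0>0\ \text{ or }\ \lambda_0=0\ \text{ or }\ \int|k|^4\Phi_*\,dk<\infty .
\end{equation}
Then, almost surely, $\|W_z\|=\|W_0\|$ for all $z$.
\end{proposition}

\subsection{Assumptions and properties of the random field}
The parameters $\gamma,\eta,\rho,\mu$ and the law of $V$ may depend on $\ep$.
The quantities $d,H,K,q,\varrho$ do not. We assume that $V$ is progressively
measurable for a filtration $(\cF_t)_{t\in\R}$. For a random scalar or a
random element $X$ of $L^2(\R^{2d})$, $\|X\|_m$ is the $L^m(\Omega)$ norm of
$|X|$ or of $\|X\|$.

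Let $V=\sum_{j\in\Z}V_j$ be a smooth Littlewood-Paley decomposition in $x$,
with the spectrum of $V_j$ in $2^{j-1}\le|k|\le2^{j+1}$. By (\ref{spec}),
$\|V_j(t,x)\|_2\le Ca_j$, where
\[
a_j=(\eta+2^j)^{-H}(1+2^j/\rho)^{-1}.
\]
The first two assumptions say that $V_j$ has correlation length $O(2^{-j})$.
Different $V_j$ need not be independent.

\begin{assumption}\label{A1}
For some $q>\max(12,\,2/\kappa,\,2d/H)$ and all $j$, $x$ and $t\ge s$,
\[
\big\|\E[V_j(t,x)\,|\,\cF_s]\big\|_q\le Ka_j\big(1+2^j(t-s)\big)^{-2}.
\]
\end{assumption}

\begin{assumption}\label{A2}
There is a function $\varrho$ vanishing at infinity such that, for all
$i,j,x,x'$, all $h>0$ and all $t,t'\ge s+h$, the product
$X=V_i(t,x)V_j(t',x')$ satisfies
\[
\big\|\E[X\,|\,\cF_s]-\E X\big\|_2\le a_ia_j\,\varrho(2^{\min(i,j)}h).
\]
\end{assumption}

In the Kolmogorov case any $q>12$ is allowed. Appendix~\ref{appC} verifies
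both assumptions for the Gaussian von K\'arm\'an field and for a class of
non-Gaussian fields. The last assumption fixes the scaling and names the
limit.

\begin{assumption}\label{A3}
We have $\mu\le K\lambda^{H-1/2}$, and as $\ep\to0$,
\[
\ep^2/\lambda\to0,\qquad\lambda\to\lambda_0,\qquad\gamma\lambda\to\gamma_0,
\qquad\Phi^\ep_*(k):=2\pi\mu^2\lambda^{d+2}\Phi(0,\lambda k)\to\Phi_*(k),
\]
the last limit holding locally in measure. If $H=1/2$, then also $1/\eta\le K$
and $\min(\rho,1/\gamma)\le K$.
\end{assumption}

The condition $\ep^2/\lambda\to0$ is automatic unless $H>1/2$ and $\eta\to0$.
In each of the three cases defining $\lambda$, (\ref{spec}) gives
\begin{equation}\label{dom}
\Phi_*^\ep(k)\min\big(|k|,(\gamma\lambda)^{-1}\big)^2
\le C|k|^{-d}\min(|k|,|k|^{-1})^{2\kappa}.
\end{equation}
Hence $(\Phi_*,\lambda_0,\gamma_0)$ specifies a white-noise model. Unless
indicated, constants $C$ are independent of $\ep,\gamma,\eta,\rho,\mu$.

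We now draw some consequences. If $g$ is random, $\phi$ is deterministic and
$m\ge2$, Minkowski's inequality gives
\begin{equation}\label{mink}
\|g\phi\|_m\le\sup_{\zeta\in\operatorname{supp}\phi}\|g(\zeta)\|_m\,\|\phi\|.
\end{equation}
A random function $f$ on $\R^d$ is \emph{of type $(j,A)$} if its spectrum lies
in $|k|\le2^{j+1}$ and $\sup_x\|f(x)\|_q\le A$. It is then reproduced by
convolution with a Schwartz kernel of width $2^{-j}$. So for cubes $Q$ of side
$2^{-j}$,
\begin{equation}\label{bern}
\big\|\sup_Q|\nabla^nf|\big\|_q\le C_n2^{jn}A,\qquad
\|\delta_\gamma f(\zeta)\|_q\le CA\omega_j\la y\ra,\qquad
\omega_j:=\min(2^j,1/\gamma).
\end{equation}

Write $\E_z=\E[\,\cdot\,|\cF_{z/\ep^2}]$, and let $v_j$ be the part of $v$
coming from $V_j$. Define
\[
\tau_j=\ep^22^{-j},\qquad b_j=\mu a_j\omega_j2^{-j/2},\qquad
2^{j_*}\le\lambda<2^{j_*+1},\qquad\tau_*=\tau_{j_*}.
\]
Assumption~\ref{A1} and (\ref{bern}) give
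\begin{equation}\label{cond}
\|\E_{r-h}v_j(r,\zeta)\|_q\le C\la y\ra\,b_j\tau_j^{-1/2}(1+h/\tau_j)^{-2}.
\end{equation}
We split $v_j$ by length of memory, as in McLeish's treatment of mixingales
\cite{Mc}. For $\nu=(j,n)$ with $n\ge0$, let $\tau_\nu=2^n\tau_j$ and
$b_\nu=2^{-3n/2}b_j$, and put
\[
v_{j,0}(r)=v_j(r)-\E_{r-\tau_j}v_j(r),\qquad
v_{j,n}(r)=(\E_{r-\tau_\nu/2}-\E_{r-\tau_\nu})v_j(r)\quad(n\ge1).
\]
Then
\begin{equation}\label{layer}
\E_{r-\tau_\nu}v_\nu(r)=0,\qquad v_\nu(r)=\delta_\gamma f\ \text{ with $f$ of
type }(j,A),\quad A\omega_j=Cb_\nu\tau_\nu^{-1/2}.
\end{equation}
For fixed $\ep$ we have $\sum_\nu b_\nu\tau_\nu^{-1/2}<\infty$. Thus
$v=\sum_\nu v_\nu$ converges absolutely in $L^q(\Omega)$, and
$\|v(r,\zeta)\|_q\le C_\ep\la y\ra$. Finally, set
\[
\sigma=2/q<\kappa,\qquad c_\nu=2^{-(\kappa-\sigma)(|j-j_*|+n)},\qquad
\text{so that }\sum_\nu c_\nu\le C .
\]

\begin{lemma}\label{basic}
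\begin{itemize}
\item[(i)] $b_j\le C2^{-\kappa|j-j_*|}$ and
$2^nb_\nu(1+\tau_\nu/\tau_*+\tau_*/\tau_\nu)^\sigma\le Cc_\nu$.
\item[(ii)] Let $X$ be an adapted Hilbert space valued process with
$\E_{r-\tau}X(r)=0$. For $m\ge2$,
$\|\int_s^{s+h}X\,dr\|_m\le C_m\sqrt{\tau h}\,\sup_r\|X(r)\|_m$. In particular
\begin{equation}\label{int}
\Big\|\int_s^{s+h}v_j(r,\zeta)\,dr\Big\|_q\le Cb_j\la y\ra\sqrt h .
\end{equation}
\item[(iii)] If $R\ge1$ and $Q$ is a cube of side $\gamma R$, then
\[
\Big\|\sup_{x\in Q,\,|y|\le R}|v(r,x,y)|\Big\|_q
\le C\Big(\frac R{\ep^2\gamma}\Big)^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $a_j\omega_j\le(\eta+2^j)^{-H}\min(2^j,\rho,1/\gamma)$. Put
$t=2^j/\lambda$. Then $b_j\le Ct^{-H-1/2}\min(t,1)$ if $H<1/2$,
$b_j\le C\min(t^{1/2},t^{-1})$ if $H=1/2$, and $b_j\le Ct^{1/2}(1+t)^{-H}$ if
$H>1/2$. The second bound follows, since $\tau_\nu/\tau_*=2^{n-j+j_*}$ and
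$\kappa\le1/2$.

(ii) For $h\le\tau$ use the triangle inequality. For $h>\tau$ write the
integral as $\int_0^\tau\sum_lX(s+r+l\tau)\,dr$. The sum has at most $2h/\tau$
terms, which are martingale differences, so Burkholder's inequality applies.
Taking $X=v_{j,n}$ and summing over $n$ gives (\ref{int}).

(iii) Let $\ell=\gamma R$. Use (\ref{bern}) for $\nabla V_i$ when
$2^i\ell\le1$. Otherwise use it for $V_i$ on $C(2^i\ell)^d$ cubes. The left
side is then at most
\[
\frac C{\ep\gamma}\sum_i\mu a_i\min\big(2^i\ell,(2^i\ell)^{d/q}\big).
\]
Let $J\ge0$ be the largest integer with $2^J\le1/\gamma$. For $i\le J$ the
summand is at most $\mu a_i(2^i\ell)^{1/2}=b_i\ell^{1/2}$. For $i>J$ it is at
most $C2^{-(H-d/q)(i-J)}b_J\ell^{1/2}$. So the sum is at most $C\ell^{1/2}$.
\end{proof}

\subsection{Main theorems}

\begin{theorem}\label{thm1}
Assume (\ref{spec}) and Assumptions~\ref{A1}--\ref{A3}, with
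$0<\lambda_0<\infty$. Then $W^\ep$ converges in law in $C([0,\infty);L^2_w)$
to the unique solution of the white-noise model
$(\Phi_*,\lambda_0,\gamma_0)$. This covers the following cases with $\mu=1$,
and no relation between $\ep$ and $\gamma,\eta,\rho$ is required:
\begin{itemize}
\item[(i)] $H<1/2$, $\min(\rho,1/\gamma)$ bounded, $\eta$ arbitrary;
\item[(ii)] $H>1/2$, $\eta$ bounded below, $\gamma$ and $\rho\le\infty$
arbitrary;
\item[(iii)] $H=1/2$, $\min(\rho,1/\gamma)$ bounded, $\eta$ bounded below.
\end{itemize}
If $\gamma$ is bounded below or $\rho$ is bounded, the convergence in law
holds in $C([0,\infty);L^2(\R^{2d}))$ with the norm topology.
\end{theorem}

The second theorem treats the regimes in which the dominant wavenumber tends
to infinity or to zero.

\begin{theorem}\label{thm2}
Assume (\ref{spec}) and Assumptions~\ref{A1}--\ref{A3}.
\begin{itemize}
\item[(i)] Let $H<1/2$. Let $\gamma\to0$ and $\rho\to\infty$ at arbitrary
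rates ($\rho=\infty$ is allowed), and let $\eta$ be arbitrary. Then $W^\ep$
converges in probability in $C([0,\infty);L^2_w)$ to the deterministic
solution of
\[
\partial_zW+p\cdot\nabla_xW+\tfrac12\psi(i\nabla_p)W=0,\qquad W|_{z=0}=W_0 .
\]
\item[(ii)] Let $H>1/2$, $\eta\to0$ and $\ep^2/\eta\to0$, and let $\gamma$ and
$\rho\le\infty$ be arbitrary. Then $W^\ep$ converges in law in
$C([0,\infty);L^2(\R^{2d}))$, with the norm topology, to
\[
W_z(x,p)=W_0\Big(x-z(p-B_z)-\int_0^zB_s\,ds,\ p-B_z\Big),
\]
where $B$ is a Brownian motion with covariance matrix
$\int\Phi_*(k)\,k\otimes k\,dk$.
\end{itemize}
\end{theorem}

For example, take the Gaussian von K\'arm\'an field with $H<1/2$,
$\rho=\infty$ and $\mu=\gamma^{1/2-H}$, and let $\ep,\gamma\to0$. Then
$\gamma_0=1$ and $\Phi_*$ is a multiple of $|k|^{-2H-d-1}$, so $\psi$ is a
multiple of $|y|^{2H+1}$. The limit equation is
\[
\partial_zW+p\cdot\nabla_xW+c\,(-\Delta_p)^{H+1/2}W=0,\qquad c>0,
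\]
with exponent $5/6$ in the Kolmogorov case. Deterministic kinetic limits with
scales tied to each other by power laws were proved in \cite{F3}. A fractional
Laplacian in $p$ also arises in Gomez's work on long-range correlations
\cite{Go}.

\begin{remark}\label{compare}
In \cite{F} the field has an integrable maximal correlation coefficient and
satisfies quasi-Gaussian moment and supremum bounds. Assumptions~\ref{A1} and
\ref{A2} involve only conditional means of linear and quadratic expressions,
but they are imposed scale by scale and use more moments. We do not claim that
either set of hypotheses implies the other. Ours hold for the Gaussian von
K\'arm\'an field, which is the motivating example of \cite{F}.
\end{remark}

\begin{remark}
We do not treat the logarithmic divergences which occur at $H=1/2$ when
$\eta\to0$ or $\min(\rho,1/\gamma)\to\infty$. We do not claim norm convergence
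in Theorem~\ref{thm1}(ii) when both $\gamma\to0$ and $\rho\to\infty$.
\end{remark}

\section{Proof of Theorems 1 and 2}

\subsection{Tightness}
For $h>0$ and $R\ge1$, let $\cC(h,R)$ be the space of deterministic complex
$\phi\in L^2$ with $\hat\phi$ supported in $\{|y|\le R,\ h|\xi|\le R\}$. This
space grows as $h$ decreases, and $S_t\cC(h,R)\subset\cC(h,2R)$ for $|t|\le h$.
Put
\[
\cN_m(h,R)=\sup\big\{\|D_{s,s+h}\phi\|_m:\ s\in\R,\ \phi\in\cC(h,R),\
\|\phi\|=1\big\}\le2 .
\]
Our aim is the bound $\cN_3(h,R)\le CR\sqrt h$. To close the estimate we must
apply $D_{s,t}$ to rough test functions which are correlated with it. The next
two lemmas reduce these to deterministic test functions. The first uses an
elementary form of the row and column estimates for commutators from the theory
of operator Lipschitz functions \cite{AP}.

Fix $\chi\in C_c^\infty(\R^d)$ with $\sum_{l\in\Z^d}\chi(\cdot-l)=1$. Fix a
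Schwartz function $w$ with spectrum in the unit ball and no zero on
$\operatorname{supp}\chi$. Given $j$, let $\chi_l=\chi(2^jx-l)$,
$w_l=w(2^jx-l)$ and
\[
\phi_{l,k,k'}=e^{i2^j(k+k')\cdot x}\,s_\gamma(2^jk\cdot y)\,w_l(x)\,\phi(x,y).
\]

\begin{lemma}\label{loc}
Let $\cD$ be the difference of two random conjugations and let $f$ be of type
$(j,A)$, with arbitrary dependence between them. Let $\phi\in L^2$ be
deterministic and supported in $|y|\le R$, where $2^j\gamma R\le L$. If $m\ge2$
and $1/m\ge1/q+1/m'$, then for every $n$
\[
\|\cD(\phi\,\delta_\gamma f)\|_m\le C_{L,n}A\iint
\Big(\sum_l\|\cD\phi_{l,k,k'}\|_{m'}^2\Big)^{1/2}
\frac{dk\,dk'}{\la k\ra^n\la k'\ra^n}.
\]
\end{lemma}

\begin{proof}
If $\cD\phi=\cU_1^*\phi\,\cU_1-\cU_2^*\phi\,\cU_2$, then
$\|\cD\phi\|=\|[\phi,\cU]\|$ with $\cU=\cU_1\cU_2^*$. Let
$\phi_l=\chi_l\phi\,\delta_\gamma f$. Its kernel is supported in
$Q_l\times Q_l$, where $Q_l$ is a cube of side $C_L2^{-j}$ centered at
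$2^{-j}l$. The kernel of $[\phi_l,\cU]$ therefore vanishes unless $x_+\in Q_l$
or $x_-\in Q_l$. For given $(x_+,x_-)$ this leaves at most $C_L$ values of $l$.
Thus $\|\cD\sum_l\phi_l\|^2\le C_L\sum_l\|\cD\phi_l\|^2$ for each realization,
and so
\begin{equation}\label{orth}
\|\cD(\phi\,\delta_\gamma f)\|_m^2\le C_L\sum_l\|\cD\phi_l\|_m^2 .
\end{equation}

Multiply $f$ by a smooth cutoff of width $C_L2^{-j}$ which equals one on $Q_l$,
and write the product as $\int\alpha_l(k)e^{i2^jk\cdot x}dk$. By (\ref{bern}),
$\|\alpha_l(k)\|_q\le C_{L,n}A\la k\ra^{-n}$. Likewise
$\chi_l/w_l=\int\alpha'_l(k')e^{i2^jk'\cdot x}dk'$ with
$|\alpha_l'(k')|\le C_n\la k'\ra^{-n}$. Since
$\delta_\gamma e^{ik\cdot x}=i\,s_\gamma(k\cdot y)e^{ik\cdot x}$,
\[
\phi_l=i\iint\alpha_l(k)\,\alpha'_l(k')\,\phi_{l,k,k'}\,dk\,dk' .
\]
Insert this in (\ref{orth}). Apply H\"older's inequality on $\Omega$ and then
Minkowski's inequality in $\ell^2(\Z^d)$.
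\end{proof}

\begin{lemma}\label{rand}
Let $f$ be of type $(j,A)$ and let $\phi\in\cC(\tau,R)$. Let $2\le m\le q/2$ and
$1/m\ge1/q+1/m'$. Suppose that $\cN_{m'}(\tau,R')\le\beta R'/R$ for all
$R'\ge R$. Then
\[
\|D_{u,u+\tau}(\phi\,\delta_\gamma f)\|_m
\le CA\omega_jR\,(1+\tau/\tau_j)\,(\beta+R\sqrt\tau)\,\|\phi\| .
\]
\end{lemma}

\begin{proof}
Note that $2^j\tau\le\tau/\tau_j$. Suppose first that $2^j\gamma R\le1$, so that
$\omega_j=2^j$. Then
\[
\phi_{l,k,k'}\in\cC\big(\tau,R+2^j\tau(1+|k|+|k'|)\big),\qquad
\sum_l\|\phi_{l,k,k'}\|^2\le C(2^j|k|R)^2\|\phi\|^2 ,
\]
and Lemma~\ref{loc} gives the claim.

Suppose next that $2^j\gamma R>1$. Put $g=\delta_\gamma f$ and
$R'=2R+2^{j+1}\tau$. For $0\le t\le\tau$ the function $S_t(g\phi)$ is supported
in $|y|\le R'$. Tile $\R^d$ by cubes $Q$ of side $\gamma R'$. In the variables
$(x,p)$, multiplication by $g$ is a convolution in $p$ with a distribution
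supported in $|p|\le\gamma2^j$. It moves $x-tp$ by at most $\gamma R'$. Hence
\[
1_Q(x)S_t(g\phi)=1_Q(x)S_t(g\phi_Q),\qquad
\phi_Q(x,p)=1_{3Q}(x-tp)\,\phi(x,p).
\]
The $\phi_Q$ are deterministic and $\sum_Q\|\phi_Q\|^2=3^d\|\phi\|^2$. Also
$\|g(\zeta)\|_q\le2A/\gamma$ for all $\zeta$. By H\"older's inequality,
Lemma~\ref{basic}(iii) and (\ref{mink}),
\[
\|v(r)S_t(g\phi)\|_m^2\le\frac{CR'}{\ep^2\gamma}\sum_Q\|g\phi_Q\|_q^2
\le\frac{CR'}{\ep^2\gamma}\,\frac{A^2}{\gamma^2}\,\|\phi\|^2 .
\]
In the present case $1/\gamma\le R\omega_j$ and $1/(\ep^2\gamma)\le R/\tau_j$.
Also $R'\le2R(1+\tau/\tau_j)$. So (\ref{duh}) gives the bound
$CA\omega_jR^2\sqrt\tau\,(1+\tau/\tau_j)\|\phi\|$.
\end{proof}

Let $D^\nu_{s,t}\phi$ be the right side of (\ref{duh}) with the explicit factor
$v$ replaced by $v_\nu$. Thus $D_{s,t}\phi=\sum_\nu D^\nu_{s,t}\phi$. We split
each term into a martingale and a remainder, in the spirit of stochastic sewing
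\cite{Le}. The gain of half a derivative from scale-by-scale decorrelation,
visible in the factor $2^{-j/2}$ in $b_j$, is also central to the work
\cite{CHR} on ordinary differential equations in rough random fields.

\begin{proposition}\label{apriori}
Let $\phi\in\cC(h,R)$ with $\|\phi\|=1$, and let $f$ be of type $(j,A)$. Then
\begin{align}
\|D_{s,s+h}\phi\|_3&\le CR\sqrt h,\label{e1}\\
\|D^\nu_{s,s+h}\phi\|_3&\le Cc_\nu R\sqrt h\qquad\text{if }R\sqrt h\le1,
\label{e2}\\
\|D_{s,s+h}(\phi\,\delta_\gamma f)\|_3&\le
CA\omega_jR^2\sqrt h\,(1+h/\tau_j)(1+h/\tau_*)^\sigma .\label{e3}
\end{align}
\end{proposition}

\begin{proof}
Let $t=s+h$ and $m\in\{3,4\}$. By (\ref{mink}), (\ref{bern}) and (\ref{layer}),
the integrand of $D^\nu_{s,t}\phi$ has $L^m$ norm at most
$CRb_\nu\tau_\nu^{-1/2}$. So the range $r\le s+\min(h,\tau_\nu)$ contributes at
most $CRb_\nu\sqrt h$. On the remaining range write
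\[
U_{s,r}=U_{s,r-\tau_\nu}S_{\tau_\nu}+U_{s,r-\tau_\nu}D_{r-\tau_\nu,r}.
\]
The integrand coming from the first term is annihilated by $\E_{r-\tau_\nu}$.
By Lemma~\ref{basic}(ii) it contributes at most $CRb_\nu\sqrt h$. For the second
term use the unitarity of $U_{s,r-\tau_\nu}$ and apply Lemma~\ref{rand} to
$S_{t-r}\phi\in\cC(\tau_\nu,2R)$. For $R\sqrt h\le1$ we obtain
\begin{equation}\label{rec}
\|D^\nu_{s,t}\phi\|_m\le C2^nb_\nu\big(R\sqrt h+Rh\,\tau_\nu^{-1/2}\beta_\nu\big),
\end{equation}
provided that $1/m\ge1/q+1/m'$ and $\cN_{m'}(\tau_\nu,R')\le\beta_\nu R'/R$ for
all $R'\ge R$.

We first prove a bound with a small loss. Let
\[
\Lambda=\sup_{h>0,\,R\ge1}\frac{\cN_4(h,R)}{R\sqrt h\,(1+h/\tau_*)^\sigma}.
\]
It is finite for each $\ep$, because $\cN_4(h,R)\le\min(2,C_\ep Rh)$. Take $m=4$
and $1/m'=1/4-1/q$. Since $\|D_{s,t}\phi\|\le2$ surely, we have
$\cN_{m'}\le2\,\cN_4^{1-2\sigma}$. So (\ref{rec}) holds with
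\[
\beta_\nu=2(\Lambda R\sqrt{\tau_\nu})^{1-2\sigma}(1+\tau_\nu/\tau_*)^\sigma ,
\]
and for this choice
\[
Rh\,\tau_\nu^{-1/2}\beta_\nu=2\Lambda^{1-2\sigma}(R\sqrt h)^{2-2\sigma}
(h/\tau_*)^\sigma(1+\tau_*/\tau_\nu)^\sigma .
\]
Sum (\ref{rec}) over $\nu$ using Lemma~\ref{basic}(i). When $R\sqrt h>1$ use
$\cN_4\le2$ instead. The result is $\Lambda\le C+C\Lambda^{1-2\sigma}$. Hence
$\Lambda\le C$.

Now take $m=3$ and $m'=4$, which is allowed since $q>12$. The bound on $\Lambda$
lets us use $\beta=CR\sqrt\tau(1+\tau/\tau_*)^\sigma$ in Lemma~\ref{rand}. This
gives (\ref{e3}). The same choice in (\ref{rec}), with Lemma~\ref{basic}(i),
gives (\ref{e2}). Summing over $\nu$ gives (\ref{e1}) if $R\sqrt h\le1$.
Otherwise (\ref{e1}) is trivial.
\end{proof}

Fix $z_0<\infty$ and $\theta\in\cS$, and choose $R$ with $\theta\in\cC(z_0,R)$.
From now on constants may depend on $z_0$, $\theta$ and $\|W_0\|$. Let
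$Y_z=\la W_z^\ep,\theta\ra$. By (\ref{e1}), for $0\le s<t\le z_0$,
\begin{equation}\label{kol}
\|Y_t-Y_s\|_3\le\|W_0\|\big(\|D_{s,t}\theta\|_3+(t-s)\|T\theta\|\big)
\le C\sqrt{t-s}.
\end{equation}
By Kolmogorov's criterion $Y$ is tight in $C[0,z_0]$. Countably many
$\theta\in\cS$ generate the topology of the compact space $L^2_w$. Therefore
$W^\ep$ is tight in $C([0,\infty);L^2_w)$.

\subsection{Identification of the limit}
Fix integers $M\ge1$ and $N\ge2M$. For a given $r$ set
\[
\tau=2^N\tau_*,\quad u=r-\tau,\quad I=\int_u^rv(t)\,dt,\quad
v^M=\sum_{|j-j_*|\le M}v_j,\quad g=v^M(r)-\E_uv^M(r).
\]
We shall let $\ep\to0$, then $N\to\infty$, then $M\to\infty$. By
Assumption~\ref{A3},
\begin{equation}\label{small}
\tau(1+\lambda)\le C_N(\ep^2/\lambda+\ep^2)\to0 .
\end{equation}
Since $\gamma\lambda\le1$, both $v^M(r)$ and $g$ have the form $\delta_\gamma f$
with $f$ of type $(j_*+M,A)$ and $A\lambda\le C_M\tau_*^{-1/2}$. By (\ref{int}),
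$\|I(\zeta)\|_q\le C\la y\ra\sqrt\tau$.

Over the distance $\tau$ the propagator can be replaced by a single phase
screen. (For regular Gaussian media such approximations are analyzed in
\cite{BN2}.)

\begin{proposition}\label{screen}
Let $\cD=U_{u,r}-S_\tau e^{-iI}$. For fixed $M$ and $N$, uniformly in $r$,
\[
\|\cD\theta\|_2=o(\sqrt\tau),\qquad\|\cD(g\theta)\|_2=o(1)\qquad
\text{as }\ep\to0 .
\]
\end{proposition}

\begin{proof}
Let $\tn\phi=\sum_{|\alpha|,|\alpha'|\le1}(1+\lambda)^{-|\alpha|}
\|\partial_x^\alpha\partial_y^{\alpha'}\phi\|$. Let $e_\ep(R')$ be the least
constant such that
\[
\|\cD\phi\|_3\le e_\ep(R')\sqrt\tau\,\tn\phi\qquad
\text{for all $r$ and all }\phi\in\cC(\tau,R').
\]
By (\ref{e1}) and the bound on $I$, we have $e_\ep(R')\le CR'$. We claim that
$e_\ep(R')\to0$ for each fixed $R'$. Write
\[
\cD\phi=-i\int_u^r\big[U_{u,t}v(t)S_{r-t}\phi-S_\tau v(t)\phi\big]dt
-S_\tau(e^{-iI}-1+iI)\phi .
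\]
The last term is at most $CR'^2\tau\|\phi\|$ in $L^3$. Fix an integer $P$. By
(\ref{e2}) and (\ref{int}), for small $\ep$ the part $v-v^P$ contributes at most
$C2^{-(\kappa-\sigma)P}R'\sqrt\tau\|\phi\|$ to the integral. For the part $v^P$
the integrand equals
\[
U_{u,t}v^P(S_{r-t}\phi-\phi)+D_{u,t}(v^P\phi)+(S_{t-u}-S_\tau)(v^P\phi).
\]
Let $C'$ denote constants which may depend on $P,N,R'$. By (\ref{bern}),
\[
\|\partial_x^\alpha\partial_y^{\alpha'}v^P(t,\zeta)\|_q
\le C'\lambda^{|\alpha|}\tau^{-1/2},\qquad
|\alpha|,|\alpha'|\le1,\quad|y|\le2R' .
\]
Since $\|S_h\phi-\phi\|\le|h|\,\|T\phi\|$, the first and third terms are at most
$C'\sqrt\tau(1+\lambda)\tn\phi$ in $L^3$. By (\ref{e3}) the second is at most
$C'\|\phi\|$. Therefore
\[
e_\ep(R')\le CR'2^{-(\kappa-\sigma)P}+C'\big(\sqrt\tau+\tau(1+\lambda)\big).
\]
The claim follows from (\ref{small}) on letting $\ep\to0$ and then $P\to\infty$.
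It contains the first assertion.

Multiplication by $e^{-iI}$ is a conjugation, so Lemma~\ref{loc} applies to
$\cD$. Take $j=j_*+M$, $L=2^MR$, $m=2$ and $m'=3$. For small $\ep$ we have
$2^j\tau\le1$, and then
\[
\theta_{l,k,k'}\in\cC(\tau,R+1+|k|+|k'|),\qquad
\Big(\sum_l\tn{\theta_{l,k,k'}}^2\Big)^{1/2}\le C_M\lambda\la k\ra^2\la k'\ra .
\]
Since $A\lambda\sqrt\tau\le C_{M,N}$, it follows that
\[
\|\cD(g\theta)\|_2\le C_{M,N}\iint e_\ep(R+1+|k|+|k'|)\,
\frac{dk\,dk'}{\la k\ra^{d+2}\la k'\ra^{d+2}} .
\]
This tends to zero by dominated convergence.
\end{proof}

Define $\psi^\ep$ and $\Gamma^\ep$ like $\psi$ and $\Gamma$, with
$(\Phi_*^\ep,\lambda,\gamma\lambda)$ in place of $(\Phi_*,\lambda_0,\gamma_0)$.
By (\ref{dom}), $|\Gamma^\ep|\le C\la y\ra\la y'\ra$ and
$\psi^\ep\le C\la y\ra^2$. By dominated convergence $\psi^\ep\to\psi$ pointwise
and $\Gamma^\ep\to\Gamma$ for $x\ne x'$. When $\lambda_0=\infty$ the latter also
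uses the Riemann-Lebesgue lemma. Consequently
\begin{equation}\label{coef}
\psi^\ep\theta\to\psi\theta,\qquad
\Gamma^\ep\,\theta\otimes\theta\to\Gamma\,\theta\otimes\theta\qquad\text{in }L^2 .
\end{equation}

\begin{proposition}\label{cov}
Let $\cK(\zeta,\zeta')=\E_u[I(\zeta)g(\zeta')]$. Then
\[
\limsup_{N\to\infty}\ \sup_{\ep,r}\ \sup_{x,x'}\ \sup_{|y|,|y'|\le R}
\big\|\cK(\zeta,\zeta')+\cK(\zeta',\zeta)-\Gamma^\ep(\zeta,\zeta')\big\|_2
\le C2^{-\kappa M}.
\]
\end{proposition}

\begin{proof}
For $i,j,n\in\Z$ and $h=2^n\tau_*$, let
$Z_{ijn}=v_j(r,\zeta')\int_{r-2h}^{r-h}v_i(t,\zeta)\,dt$. By (\ref{cond}) and
(\ref{int}),
\begin{equation}\label{maj}
\|\E_{r-h}Z_{ijn}\|_2\le Cb_ib_j(h/\tau_j)^{1/2}(1+h/\tau_j)^{-2}.
\end{equation}
By Lemma~\ref{basic}(i), the right side is bounded by a summable function of
$(i-j_*,j-j_*,n)$ which does not depend on $\ep$. Put
$\Gamma_+(\zeta,\zeta')=\sum_{i,j,n}\E Z_{ijn}$. The terms with $|j-j_*|>M$
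contribute at most $C2^{-\kappa M}$ to this sum. On the other hand
\[
\cK=\sum_i\ \sum_{|j-j_*|\le M}\ \sum_{n<N}\E_uZ_{ijn}
-\E_uI(\zeta)\;\E_uv^M(r,\zeta').
\]
The last product is at most $C_M2^{-3N/2}$ in $L^2$.

Each $v_j(t,\zeta)$ is the integral of $\mu\ep^{-1}V_j(t/\ep^2,\cdot)$ against a
kernel of $L^1$ norm at most $C\omega_j\la y\ra$. So for $n<N-1$,
Assumption~\ref{A2} gives
\[
\|\E_uZ_{ijn}-\E Z_{ijn}\|_2\le C\,\frac{b_ib_j\,h}{\sqrt{\tau_i\tau_j}}\;
\varrho\big(2^{\min(i,j)-j_*}(2^N-2^{n+1})\big).
\]
For fixed $(i-j_*,j-j_*,n)$ this tends to zero as $N\to\infty$, uniformly in the
other variables. Dominated convergence, with the majorant from (\ref{maj}),
yields $\limsup_N\sup\|\cK-\Gamma_+\|_2\le C2^{-\kappa M}$.

Finally, by stationarity,
\[
\Gamma_+(\zeta,\zeta')+\Gamma_+(\zeta',\zeta)
=\sum_{i,j}\int_\R\E[v_i(t,\zeta)v_j(0,\zeta')]\,dt .
\]
Each covariance is integrable in $t$ by (\ref{cond}). Its spectral density in
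$k_z$ is continuous, by (\ref{spec}) and the continuity of $\Phi$ in $k_z$. By
Fourier inversion and (\ref{dom}) the sum equals
\[
2\pi\mu^2\int\Phi(0,k)\cos(k\cdot(x-x'))\,s_\gamma(k\cdot y)s_\gamma(k\cdot y')\,dk .
\]
The substitution $k\mapsto\lambda k$ turns this into $\Gamma^\ep(\zeta,\zeta')$.
\end{proof}

We can now pass to the limit. Let $0\le s<t\le z_0$, and let $F$ be a polynomial
of degree at most two. Let $G$ be a bounded continuous function of the path of
$W^\ep$ on $[0,s]$. By (\ref{wm}),
\begin{equation}\label{chain}
\E\,G\Big[F(Y_t)-F(Y_s)-\int_s^tF'(Y_r)\la W^\ep_r,T\theta\ra dr\Big]
=\sum_\nu\int_s^t\E\big[GF'(Y_r)\la W_r^\ep,-iv_\nu(r)\theta\ra\big]dr .
\end{equation}

The term of index $\nu$ on the right is at most $Cc_\nu$. Indeed, the range
$r\le s+\tau_\nu$ contributes at most
$C\min(\tau_\nu,z_0)b_\nu\tau_\nu^{-1/2}\le Cb_\nu$. For $r'=r-\tau_\nu\ge s$,
write
\begin{align*}
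F'(Y_r)\la W^\ep_r,v_\nu\theta\ra
={}&\big(F'(Y_r)-F'(Y_{r'})\big)\la W^\ep_r,v_\nu\theta\ra\\
&+F'(Y_{r'})\la W^\ep_{r'},D_{r',r}(v_\nu\theta)\ra
+F'(Y_{r'})\la W^\ep_{r'},S_{\tau_\nu}(v_\nu\theta)\ra .
\end{align*}
In $L^1(\Omega)$ the first term is at most $Cb_\nu$ by (\ref{kol}). The second is
at most $Cc_\nu$ by (\ref{e3}) and Lemma~\ref{basic}(i). The third is annihilated
by $\E_{r'}$.

Up to an error $C2^{-(\kappa-\sigma)M}$ we may therefore keep only the $\nu$ with
$|j-j_*|\le M$ and $\tau_\nu\le\tau$. The corresponding $v_\nu(r)$ add up to $g$.
The range $r\le s+\tau$ now contributes $O(\sqrt\tau)$.

For $r>s+\tau$ let $\tilde W=S_{-\tau}W_u^\ep$ and
$\tilde Y=\la\tilde W,\theta\ra$. Both are $\cF_{u/\ep^2}$-measurable, and
$\la W^\ep_r,\phi\ra=\la\tilde W,e^{-iI}\phi\ra+\la W_u^\ep,\cD\phi\ra$. Use
Proposition~\ref{screen} and the inequality $|e^{-iI}-1+iI|\le I^2$. With errors
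measured in $L^2(\Omega)$,
\begin{align*}
F'(Y_r)&=F'(\tilde Y)+F''\la\tilde W,-iI\theta\ra+o(\sqrt\tau),\\
\la W^\ep_r,-ig\theta\ra&=\la\tilde W,-ig\theta\ra-\la\tilde W,Ig\theta\ra+o(1).
\end{align*}
Multiply the two lines and apply $\E_u$. Since $\E_ug=0$, while
$I=O(\tau^{1/2})$ and $g=O(\tau^{-1/2})$ in $L^q(\Omega)$, we get
\[
\E_u\big[F'(Y_r)\la W^\ep_r,-ig\theta\ra\big]
=-F'(\tilde Y)\la\tilde W,\cK(\zeta,\zeta)\theta\ra
-F''\la\tilde W\otimes\tilde W,\cK\,\theta\otimes\theta\ra+o(1)
\]
in $L^1(\Omega)$, uniformly in $r$.

Only the symmetric part of $\cK$ appears here, and
$\Gamma^\ep(\zeta,\zeta)=\psi^\ep(y)$. By Proposition~\ref{cov}, (\ref{mink}) and
(\ref{coef}), we may replace $\cK(\zeta,\zeta)$ by $\psi/2$ and $\cK$ by
$\Gamma/2$. After $\ep\to0$ and $N\to\infty$ the error is at most
$C2^{-\kappa M}$. We may then replace $\tilde W$ by $W_r^\ep$. Indeed, the
resulting expression is a uniformly continuous function on $L^2_w$, and by
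(\ref{e1})
\[
\la W_r^\ep-\tilde W,\theta'\ra=\la W_u^\ep,D_{u,r}\theta'\ra\to0
\quad\text{in }L^3(\Omega),\qquad\theta'\in\cS .
\]
Letting $M\to\infty$ in (\ref{chain}), we conclude that
\[
\lim_{\ep\to0}\E\,G\Big[F(Y_t)-F(Y_s)-\int_s^t\cA F(W_r^\ep)\,dr\Big]=0 .
\]
The expression under the expectation is a bounded continuous function of the
path. Hence every limit point solves the white-noise model. By
Proposition~\ref{uniq}, $W^\ep$ converges in law in $C([0,\infty);L^2_w)$.

Suppose that (\ref{cons}) holds. Along any sequence $\ep\to0$, realize the
convergence almost surely by Skorokhod's theorem. If $z_\ep\to z$, then
$W^\ep_{z_\ep}\to W_z$ weakly, and both have norm $\|W_0\|$. So the convergence
holds in norm. All paths are norm continuous for the same reason, and therefore
the convergence is locally uniform in $z$.

In Theorem~\ref{thm1}, $\gamma_0>0$ if $\gamma$ is bounded below, and
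$\int|k|^4\Phi_*<\infty$ by (\ref{spec}) if $\rho$ is bounded. In
Theorem~\ref{thm2}(i), $\lambda_0=\infty$, so $\Gamma=0$ and the martingale part
of $\la W_z,\theta\ra$ vanishes. In Theorem~\ref{thm2}(ii),
$\lambda_0=\gamma_0=0$, so (\ref{cons}) holds. There It\^o's formula shows that
the stated process solves the model. Both theorems are proved. \qed

\appendix

\section{Construction of the propagator}\label{appA}

Choose $\alpha$ with $d/q<\alpha<H/2$, and let
\[
\Xi_j(t)=\sup_x\la2^jx\ra^{-\alpha}\big(|V_j(t,x)|+2^{-j}|\nabla V_j(t,x)|\big).
\]
Summing (\ref{bern}) over cubes gives $\|\Xi_j(t)\|_q\le Ca_j$. In this appendix
and the next, $\chi$ is an even smooth cutoff with values in $[0,1]$, equal to one
on the unit ball and supported in the ball of radius two. Put
\[
V'=\sum_{j\ge0}\big(1-\chi(2^{-j}x)\big)V_j+\sum_{j<0}\big(V_j-V_j(t,0)\big),
\qquad V''=V-V' .
\]
Only terms with $2^j\le|x|$ occur in the first sum. Hence $V'(t,0)=0$,
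$|\nabla V'|\le\Xi(t)\la x\ra$ and $|V''|\le\Xi(t)$, where
\[
\Xi(t)=|V(t,0)|+C\sum_{j\ge0}4^{j\alpha}\Xi_j(t)+C\sum_{j<0}2^j\Xi_j(t).
\]
This function has bounded mean, so it is almost surely locally integrable.

For fixed $\ep$ and $\gamma$, both (\ref{para}) and (\ref{wm}) thus have the form
$\partial_zu=i(P+w'+w'')u$ on some $\R^n$. Here $P$ is a homogeneous second order
operator with real constant coefficients, and the real potentials $w',w''$ obey
the bounds just stated for $V',V''$. Let $\Pi_N=\chi(x/N)\chi(-i\nabla/N)$. The
commutators of $\Pi_N$ with $P$, $w'$ and $w''$ are bounded on $L^2$ by a locally
integrable function of $z$, uniformly in $N$. For $w'$ this follows from Schur's
test and the bound
\[
|w'(x)-w'(x')|\le C\,\Xi\,(N+|x-x'|)\,|x-x'|,\qquad|x|\le2N .
\]
The commutators tend to zero on Schwartz functions, hence strongly. Differentiate
$\|\Pi_Nu\|^2$ and let $N\to\infty$. It follows that every weak solution bounded
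in $L^2$ conserves the norm. By linearity it is unique.

Now replace $V$ by $V^N=\max(-N,\min(V,N))$. The propagators of (\ref{para}) are
then unitary and adapted, and those of (\ref{wm}) are the associated
conjugations. Weak limit points of the solutions as $N\to\infty$ are weak
solutions. By uniqueness and conservation of the norm, the propagators converge
strongly, in both directions of $z$. The limits are therefore unitary and
adapted, and $U_{s,t}$ is a conjugation. Since
$|\delta_\gamma V^N|\le|\delta_\gamma V|$, Duhamel's formula passes to the limit
and gives (\ref{duh}).

\section{Proof of Proposition~\ref{uniq}}\label{appB}

If $\lambda_0=\infty$, the model reads
$(\partial_z+\xi\cdot\nabla_y+\psi/2)\hat W=0$, which is solved uniquely along
lines. Let $\lambda_0<\infty$. We use the closed equation for the mean energy
spectrum, a standard tool for Kraichnan's model (see, e.g., \cite{DGP}).

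Let $(e_n)$ be a real orthonormal basis of $L^2(\R^d)$, and put
\[
g_n(\zeta)=\int e_n(k)\big[\cos(\lambda_0k\cdot x)+\sin(\lambda_0k\cdot x)\big]
s_{\gamma_0}(k\cdot y)\,\Phi_*(k)^{1/2}dk .
\]
Then $\sum_ng_n(\zeta)g_n(\zeta')=\Gamma(\zeta,\zeta')$ and
$\sum_ng_n^2=\psi\le C\la y\ra^2$. A continuous square-integrable martingale in a
Hilbert space, with quadratic variation $\int G_sG_s^*ds$ for a predictable
Hilbert-Schmidt valued $G$, is the integral of $G$ against a cylindrical Brownian
motion on an extended probability space \cite[Theorem 8.2]{DZ}. Apply this in a
Hermite-Sobolev space of negative order. Every solution of the model then solves
\begin{equation}\label{ito}
dW=-(T+\tfrac12\psi)W\,dz+\sum_nig_nW\,d\beta_n
\end{equation}
with independent Brownian motions $\beta_n$. By the Yamada-Watanabe theorem in
the general form of \cite{Ku}, pathwise uniqueness implies uniqueness in law. So
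it suffices to show that a bounded real solution $w$ of (\ref{ito}) with $w_0=0$
vanishes.

For any bounded solution $w$, the function $\hat w_z(\xi,y+z\xi)$ is an
$L^2$-valued semimartingale on each compact set of $(\xi,y)$. Moreover
\[
\sum_n|\widehat{g_nw}(\xi,y)|^2
=\int\Phi_*(k)s_{\gamma_0}(k\cdot y)^2|\hat w(\xi-\lambda_0k,y)|^2dk .
\]
By It\^o's formula, for $\varphi\in C_c^\infty(\R^{2d})$,
\begin{equation}\label{energy}
\int\varphi\,|\hat w_z|^2-\int\varphi\,|\hat w_0|^2
-\int_0^z\!\!\int(\cG\varphi)\,|\hat w_s|^2\,ds
\end{equation}
is a continuous martingale, where
\[
\cG\varphi=\xi\cdot\nabla_y\varphi+\int\Phi_*(k)s_{\gamma_0}(k\cdot y)^2
\big[\varphi(\xi+\lambda_0k,y)-\varphi(\xi,y)\big]dk .
\]

\subsection*{The case (\ref{cons})}
Take $\varphi_N=\chi((\xi,y)/N)$. By symmetry in $k$, the integral term of
$\cG\varphi_N$ is at most
\[
C\,1_{|y|\le2N}\int\Phi_*(k)s_{\gamma_0}(k\cdot y)^2
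\min(1,\lambda_0^2|k|^2/N^2)\,dk .
\]
So under (\ref{cons}), $\cG\varphi_N$ is uniformly bounded and tends to zero
pointwise. Hence $\E\|w_z\|^2=\|w_0\|^2$, which proves uniqueness.

Now take $w=W$. Since $\|W_z\|\le\|W_0\|$, equality holds almost surely for each
$z$. The martingales (\ref{energy}) for $\varphi_N$ therefore tend to zero in
$L^1$ at each $z$. By Doob's inequality they tend to zero locally uniformly, in
probability. This gives $\|W_z\|=\|W_0\|$ for all $z$ simultaneously.

\subsection*{The remaining case}
Now $\gamma_0=0$, $0<\lambda_0<\infty$ and $\Phi_*\ne0$. Let $w_0=0$. For
$\alpha\ge1$ put
\[
c(x,p)=\int_0^\infty e^{-\alpha z}\int e^{i(\xi\cdot x-p\cdot y)}\,
\E|\hat w_z(\xi,y)|^2\,d\xi\,dy\,dz .
\]
This function is real, bounded and continuous. By (\ref{energy}) it solves, in
the sense of distributions,
\begin{equation}\label{kin}
\alpha c+Tc=a(x):\nabla_p^2c,\qquad
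a(x)=\int\Phi_*(k)\big(1-\cos(\lambda_0k\cdot x)\big)\,k\otimes k\,dk .
\end{equation}
The matrix $a$ is bounded and continuous. It is positive definite for $x\ne0$,
because $\Phi_*>0$ on a set of positive measure. We show that $c=0$ for large
$\alpha$.

\emph{Step 1: $\nabla_pc$ is locally square integrable on $\{x\ne0\}$.} Fix
$x_0\ne0$ and let $a_0=a(x_0)$. Integration along lines shows that an $L^2$
solution of $(\alpha+T-a_0:\nabla_p^2)u=f$ must be $u=\cR f$, where
\[
\widehat{\cR f}(\xi,y)=\int_0^\infty
\exp\Big(-\alpha t-\int_0^t(y-s\xi)\cdot a_0(y-s\xi)\,ds\Big)
\hat f(\xi,y-t\xi)\,dt .
\]
The operators $\cR\la y\ra^2$ and $\la y\ra\cR\la y\ra$ are bounded on $L^2$.
This is the maximal regularity of Kolmogorov's operator \cite{Bo}, and the proof
is short. Put $\Theta=\la y\ra^2+\la y-t\xi\ra^2$. Since
$\int_0^t|y-s\xi|^2ds\ge t(|y|^2+|y-t\xi|^2)/6$, both kernels are at most
$\Theta e^{-t\Theta/C}$. Also $\Theta$ is comparable to each of
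$\la y\ra^2+t^2|\xi|^2$ and $\la y-t\xi\ra^2+t^2|\xi|^2$. So
$\int_0^\infty\Theta e^{-t\Theta/C}dt\le C$, whether $y$ or $y-t\xi$ is held
fixed, and Schur's test applies.

Let $\varphi\in C_c^\infty(\R^{2d})$ be supported in $|x-x_0|<\delta$. Then
$u=\varphi c$ satisfies
\[
u=\cR(\tilde a:\nabla_p^2u+f),\qquad\tilde a=(a-a_0)1_{|x-x_0|<\delta},\qquad
f=(T\varphi)c-[a:\nabla_p^2,\varphi]c\in L^2_xH_p^{-1}.
\]
For small $\delta$ the right side is a contraction in $u$, both on $L^2$ and on
$L^2_xH^1_p$. The two fixed points coincide, so $u\in L^2_xH^1_p$.

\emph{Step 2: renormalization,} in the manner of \cite{DL}. Mollify (\ref{kin})
at scale $\delta$ in $x$ and $\delta^2$ in $p$. The commutator of the mollifier
with $T$, applied to $c$, is $O(\delta\sup|c|)$. Multiply by twice the mollified
$c$ and let $\delta\to0$, using Step~1. On $\{x\ne0\}$ this gives
\begin{equation}\label{sub}
2\alpha c^2+Tc^2-a:\nabla_p^2c^2\le0 ,
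\end{equation}
since the left side equals $-2\nabla_pc\cdot a\nabla_pc$.

\emph{Step 3: (\ref{sub}) holds on all of $\R^{2d}$.} Test it with
$(1-\chi(x/\delta))\varphi$, where $0\le\varphi\in C_c^\infty(\R^{2d})$. The only
term in which the cutoff is differentiated is
$\int c^2\varphi\,p\cdot\nabla_x[\chi(x/\delta)]$. It tends to zero with
$\delta$. Indeed, $c^2\varphi$ is uniformly continuous, while
$\nabla_x[\chi(x/\delta)]$ has mean zero, shrinking support and bounded $L^1$
norm.

\emph{Step 4.} Let $\varphi=(1+|x|^2+|p|^2)^{-d-1}$. It is integrable, and
$|T\varphi|+|a:\nabla_p^2\varphi|\le C\varphi$ with $C$ independent of $\alpha$.
Test (\ref{sub}) with $\varphi\,\chi((x,p)/N)$ and let $N\to\infty$. We get
$2\alpha\int c^2\varphi\le C\int c^2\varphi$. For large $\alpha$ this forces
$c=0$. In particular $c(0,0)=0$, and so $w=0$. \qed

\section{Fields satisfying Assumptions 1 and 2}\label{appC}

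In both examples the field $V-\E[V|\cF_s]$ is independent of $\cF_s$. In the
notation of Assumption~\ref{A2}, $\E[X|\cF_s]-\E X$ is then the product
$\E[V_i(t,x)|\cF_s]\,\E[V_j(t',x')|\cF_s]$ minus its mean. So
Assumption~\ref{A1} implies Assumption~\ref{A2}, with $\varrho(h)=C(1+h)^{-4}$.

\subsection*{The Gaussian von K\'arm\'an field}
Let $\alpha=H+(d+1)/2$ and
\[
\Phi(k_z,k)=m(k)^2(\eta^2+k_z^2+|k|^2)^{-\alpha},
\]
where $m$ is even and $0\le m(k)\le C(1+|k|^2/\rho^2)^{-1}$. This field is the
convolution of a white noise on $\R^{d+1}$ with the causal kernel whose Fourier
transform in $x$ is a constant multiple of
\[
m(k)\,t_+^{\alpha-1}\exp\big(-t\sqrt{\eta^2+|k|^2}\big).
\]
Let $\cF_s$ be generated by the noise up to time $s$. Then $\E[V_j(t,x)|\cF_s]$
is centered Gaussian with variance at most
\[
C\int_{2^{j-1}\le|k|\le2^{j+1}}m(k)^2\int_{t-s}^\infty
r^{2\alpha-2}e^{-2r\sqrt{\eta^2+|k|^2}}\,dr\,dk\le Ca_j^2e^{-2^{j-1}(t-s)} .
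\]
So Assumption~\ref{A1} holds for every $q$.

\subsection*{Poisson eddies}
Fix a real $\varphi\in C_c^\infty(\R^{d+1})$. Let $(t_n,x_n,\ell_n)$ be a Poisson
process with intensity $\ell^{-d-2}dt\,dx\,d\ell$ on $1/\rho<\ell<2/\eta$. Attach
independent, identically distributed, centered marks $A_n$ with a finite $q$-th
moment. Set
\[
V(t,x)=\sum_nA_n\,\ell_n^H\,
\varphi\Big(\frac{t-t_n}{\ell_n},\frac{x-x_n}{\ell_n}\Big).
\]
This field is not Gaussian. Its spectral density is a multiple of
$\int_{1/\rho}^{2/\eta}\ell^{2H+d}|\hat\varphi(\ell k_z,\ell k)|^2d\ell$, which
is continuous and satisfies (\ref{spec}).

Let $\cF_s$ be generated by the eddies whose support meets $\{t\le s\}$. Only
eddies with $\ell\ge\ell_1:=\max(1/\rho,(t-s)/C)$ contribute to
$\E[V_j(t,x)|\cF_s]$. The $j$-th Littlewood-Paley piece of $\varphi(\cdot/\ell)$
has $L^m(\R^{d+1})$ norm at most $C\ell^{(d+1)/m}(1+2^j\ell)^{-4}$. Rosenthal's
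inequality for Poisson integrals therefore gives
\[
\big\|\E[V_j(t,x)|\cF_s]\big\|_q\le C\sum_{m\in\{2,q\}}
\Big(\int_{\ell_1<\ell<2/\eta}\frac{\ell^{mH}}{(1+2^j\ell)^{4m}}\,
\frac{d\ell}\ell\Big)^{1/m}
\le\frac{C(\eta+2^j)^{-H}}{(1+2^j\ell_1)^{3}} .
\]
This implies Assumption~\ref{A1}.

\end{document}
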